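\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ssthm}{Sufficiency theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\WL}{\mathcal{W}_L}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xh}{\widehat{X}}

\title{A short proof that the Stein--Street condition is necessary\\
for real analytic multi-parameter singular Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

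\begin{document}
\maketitle

\begin{abstract}
Stein and Street gave a condition on a map $\gamma_t(x)$ under which all the associated multi-parameter singular Radon transforms are bounded on $L^p$. Zhang proved that the condition is also necessary when $\gamma$ is real analytic. Her proof passes three times to a scaling limit on the leaves of a singular foliation, using Street's quantitative Frobenius theorem, and transfers the $L^p$ bounds to each limit. We give a short, self-contained proof of necessity in the same generality. It tests the original operators on explicit functions on $\R^n$, and uses neither a Frobenius theorem nor transference.
\end{abstract}

\section{Introduction}

\subsection{The setting}

\paragraph{Operators.}
Fix $e_1,\dots,e_N\in[0,\infty)^\nu\setminus\{0\}$ such that for each $\mu\in\{1,\dots,\nu\}$ some $e_i^\mu$ is nonzero. Let $t^\mu$ be the group of coordinates $t_i$ of $t\in\R^N$ with $e_i^\mu\ne0$. For $\delta,d\in[0,\infty)^\nu$ and $k\in\Z^\nu$ put $2^k=(2^{k_1},\dots,2^{k_\nu})$ and
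\[
\delta^d=\prod_\mu\delta_\mu^{d^\mu},\qquad
\delta t=(\delta^{e_1}t_1,\dots,\delta^{e_N}t_N),\qquad
g^{(k)}(t)=2^{k\cdot(e_1+\dots+e_N)}g(2^kt).
\]
The kernel class $\cK(a)$ consists of the sums $K=\sum_{k\in\N^\nu}\varsigma_k^{(k)}$, where $\N=\{0,1,\dots\}$, the family $\{\varsigma_k\}$ is bounded in $C_c^\infty(\{|t|<a\})$, and $\int\varsigma_k\,dt^\mu\equiv0$ whenever $k_\mu\ne0$. Using this cancellation for the largest $k_\mu$, we get
\begin{equation}\label{decay}
\int h\,\varsigma_k^{(k)}\,dt=O(2^{-c|k|})\qquad\text{for smooth }h,
\end{equation}
with $c>0$. So the sum converges in the sense of distributions.

Let $\gamma_t(x)\in\R^n$ be real analytic near $(0,0)\in\R^N\times\R^n$, with $\gamma_0(x)=x$. For $\psi\in C_c^\infty(\R^n)$ and $K\in\cK(a)$ let
\[
T_Kf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt .
\]
We always take $a$ and the support of $\psi$ small enough for this to be defined.

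\paragraph{Vector fields.}
Define analytic vector fields $X_\alpha$ by
\[
W(t,x):=\frac{d}{ds}\Big|_{s=1}\gamma_{st}\circ\gamma_t^{-1}(x)=\sum_{\alpha\ne0}t^\alpha X_\alpha(x),
\]
where $st$ is the ordinary scalar multiple. A second family $\Xh_\alpha$ is determined by the identity of Taylor series $\gamma_t(x)\sim\exp(\sum t^\alpha\Xh_\alpha)x$; see \cite[Theorem 8.5]{CNSW}.

We call $\alpha\in\N^N\setminus\{0\}$ a \emph{letter} and put $\deg\alpha=\sum_i\alpha_ie_i$. A letter is \emph{pure} if its degree has exactly one nonzero component. A \emph{word} is a letter or a formal bracket $[I,J]$ of two words. A word is \emph{pure} if all its letters are pure. For a word $I$, let $\ell(I)$ be the number of its letters and $\alpha(I)$ their sum. Put
\[
|I|=|\alpha(I)|,\qquad d_I=\deg\alpha(I),\qquad X_{[I,J]}=[X_I,X_J],\qquad X_I^\delta=\delta^{d_I}X_I .
\]
The set $\WL$ of words with $|I|\le L$ is finite. In the notation of \cite{Z}, $\cL(\cP)$ is the set of pairs $(X_I,d_I)$ with $I$ a pure word, and $\cN$ is the set of such pairs with $I$ a nonpure letter.

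\paragraph{Control.}
Let $F$ be a finite set of words. The ball $B_F(x,\delta)$ consists of the endpoints $y(1)$ of absolutely continuous paths with $y(0)=x$ and $\dot y=\sum_{J\in F}\theta_J(s)X_J^\delta(y)$, where $\operatorname{ess\,sup}|\theta|<1$. We say that $F$ \emph{controls} a word $I$ if there are a neighborhood $U$ of $0$ and $\eta>0$ such that, for all $x\in U$ and $\delta\in[0,1]^\nu$,
\begin{equation}\label{control}
X_I^\delta=\sum_{J\in F}c_J^{x,\delta}X_J^\delta\qquad\text{on }B_F(x,\eta\delta).
\end{equation}
Here each derivative $X^\delta_{J_1}\cdots X^\delta_{J_m}c_J^{x,\delta}$, with $m\ge0$ and $J_i\in F$, must be continuous on the ball and bounded uniformly in $x,\delta$. We take $U$ and $\eta$ so small that the paths cannot leave the domain of the vector fields.

As in \cite{Z}, \emph{$\cL(\cP)$ controls $\cN$} means that some finite set of pure words controls every pure word and every nonpure letter. The same statement for the fields $\Xh_\alpha$ reads \emph{$\cL(\widehat\cP)$ controls $\widehat\cN$}.

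\subsection{The theorem and its known proof}

\begin{theorem}[Stein--Street, Zhang]\label{main}
For real analytic $\gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\cL(\cP)$ controls $\cN$.
\item[(b)] $\cL(\widehat\cP)$ controls $\widehat\cN$.
\item[(c)] There are $a>0$ and a neighborhood $U$ of $0$ such that $T_K$ is bounded on $L^p(\R^n)$ for all $1<p<\infty$, all $\psi\in C_c^\infty(U)$ and all $K\in\cK(a)$.
\item[(d)] For some $1<p<\infty$, some $\psi$ with $\psi(0)\ne0$ and some $a>0$, the operator $T_K$ is bounded on $L^p(\R^n)$ for all $K\in\cK(a)$.
\item[(e)] For every sufficiently large $L$ there are $C$ and a neighborhood $U$ of $0$ such that
\begin{equation}\label{symbol}
\max_{I\in\WL}|\xi\cdot X_I^\delta(x)|\le C\max_{J\in\WL\text{ pure}}|\xi\cdot X_J^\delta(x)|
\qquad(x\in U,\ \xi\in\R^n,\ \delta\in[0,1]^\nu).
\end{equation}
\end{enumerate}
\end{theorem}

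An empty maximum is $0$. The equivalence of (a)--(d) is the main result of Zhang \cite[Theorems 2.12 and 6.1]{Z}. Condition (e) is a convenient intermediate step. It is a dual form of a determinant condition used in \cite{St1} and in \cite[Section 8.2]{Z}.

Sufficiency is due to Street \cite{St2} and Stein and Street \cite{SS2,SS3}, who built on the one-parameter theory of Christ, Nagel, Stein and Wainger \cite{CNSW}. Like Zhang, we quote it from \cite[Theorems 5.1 and 5.2]{SS2}. We use it only to obtain (c), and we do not claim to simplify it.

\begin{ssthm}[Stein--Street]
Let $F$ be a finite set of pure words of the nested form $[\alpha_1,[\alpha_2,\dots,[\alpha_{m-1},\alpha_m]\dots]]$, which contains every letter occurring in its words. Suppose that $F$ controls $[I,J]$ for all $I,J\in F$. Suppose also that $F$ controls $W$: for $t$ near $0$, \eqref{control} holds with $W(\delta t,\cdot)$ on the left and with coefficients depending on $t$, all of whose $t$-derivatives satisfy the stated conditions. Then \textup{(c)} holds.
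\end{ssthm}

Zhang's contribution is necessity, (d)$\Rightarrow$(a), and hers is the only earlier proof we know. It replaces $\gamma$ by a scaling limit whose pure fields vanish, then by a second limit whose fields commute and have a single degree, and then by a third limit, on which a counterexample is built \cite[Sections 8--10]{Z}. Each step uses the quantitative Frobenius theorem \cite[Theorem 4.1]{St1}. The limits live on leaves whose dimension may be less than $n$. So each step also transfers $L^p$ bounds from $\R^n$ to a leaf, through estimates on thin tubular neighborhoods \cite[Section 8.3 and Appendix A]{Z}.

\subsection{What is new}

The new result is a direct proof of necessity, for all $n,N,\nu,p$ and all real exponents $e_i^\mu$. It has three steps.

\begin{enumerate}
\item If (e) fails, there is a sequence $(x_j,\delta_j,\xi_j)$ along which the numbers $\xi_j\cdot X_I^{\delta_j}(x_j)$ tend to zero except for some letters $I$ of a single nonpure degree. This is linear algebra in a closed cone (Section~\ref{s:cone}), and it replaces the successive scaling limits of $\gamma$.
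\item From this sequence we build functions on $\R^n$ on which $T_K$ acts almost as multiplication by a scalar oscillatory integral (Sections~\ref{s:paths} and~\ref{s:test}). We add the fields $|\xi_j|^{-1}\partial_{x_i}$ to the list of scaled fields. This preserves the commutator relations and gives the balls positive Lebesgue measure, so leaves never appear. The phase needs to be well defined only up to a small error, so no coordinate charts are needed.
\item The scalar integrals are unbounded, as in the example $\gamma=x-t_1t_2$ of Nagel and Wainger \cite{NW}.
\end{enumerate}

The passage from (e) to (a) is Cramer's rule (Section~\ref{s:end}). Beyond elementary ODE theory, the proof of necessity uses only the closed graph theorem, the Noetherian property of convergent power series, and Krull's intersection theorem. No result of \cite{Z} or \cite{St1} is assumed.

\paragraph{Sources of ideas.}
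Lemma~\ref{finite} is a version of \cite[Theorems 9.1 and 9.2]{SS3}. The cone in Section~\ref{s:cone} is modeled on that of Helffer and Nourrigat \cite{HN}, and Lemma~\ref{flow} expresses its coadjoint invariance; see \cite[Section 1.4]{AMY}, and \cite{M} for a multi-parameter version. The ODE method in Lemma~\ref{paths} is in the spirit of \cite{TW,St1}. Exponential maps of redundant families of fields appear in \cite{NSW,AS}, and Debord \cite{D} combined them with a lower bound for periods of the kind proved by Yorke \cite{Y}. Zhang also uses the closed graph theorem and a sum over scales on which a nonpure monomial has constant size; compare \cite[Section 17.5]{St2}. The argument with minors in Lemma~\ref{cramer} comes from \cite{NSW,St1} and is used in \cite{Z}. We prove all the lemmas in full.

\section{Finite generation}

This is the only place where analyticity is used. Inequalities between multi-indices are coordinatewise.

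\begin{lemma}\label{finite}
For all sufficiently large $L$ the following identities hold as germs at the origin, with analytic coefficients:
\begin{align}
X_I&=\sum_{J\in\WL,\ \alpha(J)\le\alpha(I)}c_{IJ}(x)\,X_J\qquad\text{for every word }I\notin\WL,\label{F1}\\
W(t,x)&=\sum_{I\in\WL}c_I(t,x)\,t^{\alpha(I)}X_I(x),\qquad\text{with }c_\alpha(0,x)=1\text{ for each letter }\alpha\in\WL.\label{F2}
\end{align}
\end{lemma}

\begin{proof}
The ring $\cO$ of analytic germs in $(t,x)$ is a Noetherian local ring \cite{ZS}; let $\mathfrak m$ be its maximal ideal. Let $\cM\subset\cO^n$ be the module generated by all the $t^{\alpha(I)}X_I$. For large $L$ it is generated by those with $I\in\WL$. Express $t^{\alpha(I)}X_I$ in terms of these generators and take the coefficient of $t^{\alpha(I)}$. This gives \eqref{F1}.

In \eqref{F1} we have $\alpha(J)\ne\alpha(I)$, since $|J|\le L<|I|$. Hence $t^\alpha X_\alpha$ lies in $\cM'=t_1\cM+\dots+t_N\cM$ when $|\alpha|>L$. By Taylor's formula, $W-\sum_{|\alpha|\le L}t^\alpha X_\alpha$ lies in $\bigcap_k(\cM'+\mathfrak m^k\cO^n)$. By Krull's intersection theorem this module equals $\cM'$, which gives \eqref{F2}.
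\end{proof}

Fix any such $L$. Fix a ball $\Omega$ centered at $0$ such that, near $\overline\Omega$, \eqref{F1} holds for $L<|I|\le2L$ and \eqref{F2} holds for small $t$. Scaling \eqref{F1} gives
\begin{equation}\label{F1s}
X_I^\delta=\sum_J\delta^{d_I-d_J}c_{IJ}\,X_J^\delta\qquad(I\notin\WL).
\end{equation}
The factors $\delta^{d_I-d_J}$ are at most $1$ for $\delta\in[0,1]^\nu$, and they tend to $0$ as $\delta\to0$.

\section{If (e) fails, there is an obstruction}\label{s:cone}

Let $\Gamma$ be the set of real functions $\lambda$ on words of the form
\begin{equation}\label{limit}
\lambda(I)=\lim_{j\to\infty}\lambda_j(I),\qquad \lambda_j(I)=\xi_j\cdot X_I^{\delta_j}(x_j),
\end{equation}
where $\xi_j\in\R^n$, $x_j\to0$, and $\delta_j=2^{-k_j}\to0$ with $k_j\in\N^\nu$. By \eqref{F1s}, if the limit exists for all $I\in\WL$, then it exists and is $0$ for all other words. So we may regard $\Gamma$ as a subset of the finite-dimensional space of functions that vanish off $\WL$. It is stable under scalar multiplication, and it is closed by a diagonal argument.

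\begin{definition}
An \emph{obstruction} is a nonzero $\lambda\in\Gamma$ whose support consists of nonpure letters, all of the same degree.
\end{definition}

For a word $I$, define a nilpotent linear map $A_I$ on our space by $(A_I\lambda)(J)=\lambda([I,J])$.

\begin{lemma}\label{flow}
If $0\ne\lambda\in\Gamma$, then the last nonzero term of $\lambda,A_I\lambda,A_I^2\lambda,\dots$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
We may assume $I\in\WL$, since otherwise $A_I=0$. Take a sequence as in \eqref{limit} and put $V=X_I^{\delta_j}$. Let $(x_j(s),\xi_j(s))$ solve
\[
\dot x=V(x),\qquad \dot\xi=-DV(x)^{\mathsf T}\xi,
\]
with initial value $(x_j,\xi_j)$. Then $x_j(s)\to0$ uniformly for bounded $s$. For any vector field $Z$ we have $\frac{d}{ds}\,\xi\cdot Z(x)=\xi\cdot[V,Z](x)$. So, by \eqref{F1s}, the vector $\lambda_j^s=\big(\xi_j(s)\cdot X_J^{\delta_j}(x_j(s))\big)_{J\in\WL}$ satisfies
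\[
\frac{d}{ds}\lambda_j^s=(A_I+o(1))\lambda_j^s\qquad(j\to\infty),
\]
uniformly for bounded $s$. By Gronwall's inequality $\lambda_j^s\to e^{sA_I}\lambda$. Thus $e^{sA_I}\lambda\in\Gamma$ for all $s$. If $A_I^m\lambda$ is the last nonzero term, then $A_I^m\lambda=\lim_{s\to\infty}m!\,s^{-m}e^{sA_I}\lambda\in\Gamma$.
\end{proof}

\begin{proposition}\label{descent}
If \eqref{symbol} fails for every $C$ and $U$, then there is an obstruction.
\end{proposition}

\begin{proof}
For each $j$, \eqref{symbol} with $C=j$ fails at some $(x_j,\xi_j,2^{-k_j})$ with $|x_j|<1/j$ and all entries of $k_j\in\N^\nu$ at least $j$. Indeed, every $\delta\in(0,1]^\nu$ is coordinatewise within a factor $2^{j+1}$ of such a dyadic point. So otherwise \eqref{symbol} would hold with a larger constant for $\delta\in(0,1]^\nu$, and by continuity for $\delta\in[0,1]^\nu$. Normalize $\xi_j$ so that the left side of \eqref{symbol} is $1$, and pass to a subsequence. This shows that
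\[
\Gamma_0=\{\lambda\in\Gamma\setminus\{0\}:\lambda\text{ vanishes on all pure words}\}
\]
is not empty. Let $\ell(\lambda)=\max\{\ell(I):\lambda(I)\ne0\}$, and choose $\lambda\in\Gamma_0$ with $\ell(\lambda)$ minimal. Note that each $A_I$ strictly lowers $\ell$.

If $I$ is pure, then every $A_I^m\lambda$ vanishes on pure words. Lemma~\ref{flow} and minimality then force $A_I\lambda=0$. Since $\lambda([I,J])=-\lambda([J,I])$, we conclude that $\lambda([I,J])=0$ whenever $I$ or $J$ is pure. Hence $A_I\lambda$ vanishes on pure words for \emph{every} word $I$.

Suppose $\ell(\lambda)\ge2$. Choose $[I,J]$ of length $\ell(\lambda)$ with $\lambda([I,J])\ne0$; by antisymmetry we may assume $\ell(I)\ge\ell(J)$. Then $A_I\lambda\ne0$, while $A_I^2\lambda=0$ because $2\ell(I)+1>\ell(\lambda)$. By Lemma~\ref{flow}, $A_I\lambda\in\Gamma_0$, which contradicts minimality. So $\lambda$ is supported on letters, and these are nonpure.

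Finally, replacing $k_j$ by $k_j-m$ shows that $I\mapsto2^{m\cdot d_I}\lambda(I)$ belongs to $\Gamma$ for each $m\in\Z^\nu$. Let $m$ tend to infinity along the positive $\mu$th axis, and normalize. In the limit we retain just those letters in the support of $\lambda$ whose degree has the largest $\mu$th component. Doing this for $\mu=1,\dots,\nu$ in turn leaves an obstruction.
\end{proof}

\section{Three facts about short paths}\label{s:paths}

Let $Y_1,\dots,Y_q$ be smooth vector fields on $\Omega$ such that
\begin{equation}\label{hyp}
|Y_i|\le1,\qquad\|DY_i\|\le1,\qquad[Y_i,Y_k]=\sum_lc_{ik}^lY_l\quad\text{with $c_{ik}^l$ smooth and }|c_{ik}^l|\le1 .
\end{equation}
They need not be linearly independent. Fix $x_0\in\frac12\Omega$. For small $u\in\R^q$ put
\[
u\cdot Y=\sum_iu_iY_i,\qquad E(u)=e^{u\cdot Y}x_0,\qquad Q_r=\{E(u):|u|\le r\}.
\]

\begin{lemma}\label{paths}
The following hold for $0<r\le r_0$, where $r_0$ and all constants depend only on $q$ and $\Omega$.
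\begin{enumerate}
\item[(i)] Let $\dot y=\theta(s)\cdot Y(y)$ on $[0,1]$ and $y(0)=E(u)$, where $\theta$ is continuous, $|\theta|\le r$ and $|u|\le r$. Then $y(1)=E(u')$ for some $u'$ with $|u'|\le3r$ and
\[
u'=u+\int_0^1\theta\,ds+O(r^2).
\]
\item[(ii)] If $|u|,|v|\le r$ and $E(u)=E(v)$, then $u-v=w+O(r^2)$ for some $w$ with $w\cdot Y(x_0)=0$.
\item[(iii)] $|Q_{3r}|\le C|Q_r|$, where $|\cdot|$ is Lebesgue measure on $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first compute $DE$. Put $V=u\cdot Y$ and $z(s)=e^{sV}x_0$. For $h\in\R^q$ we have $DE(u)h=\zeta(1)$, where
\[
\dot\zeta=DV(z)\zeta+h\cdot Y(z),\qquad\zeta(0)=0 .
\]
Since $\frac{d}{ds}Y_k(z)=DV(z)Y_k(z)+[V,Y_k](z)$, this equation is solved by $\zeta=\beta(s)\cdot Y(z)$, where
\[
\dot\beta_l=h_l-\sum_{i,k}u_i\,c_{ik}^l(z)\,\beta_k,\qquad\beta(0)=0 .
\]
Thus $DE(u)h=(M(u)h)\cdot Y(E(u))$ for a smooth $q\times q$ matrix $M(u)=\mathrm{Id}+O(|u|)$.

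Now solve $\dot v=M(v)^{-1}\theta(s)$ with $v(0)=u$. As long as $|v|\le3r$ we have $\dot v=\theta+O(r^2)$, so the solution exists on $[0,1]$ and stays in that ball. The path $E(v(s))$ solves the same initial value problem as $y(s)$. Take $u'=v(1)$.

(ii) By (i) with $\theta=-v$, we have $x_0=e^{-v\cdot Y}E(u)=E(w)$ with $w=u-v+O(r^2)$. So the path $z(s)=e^{sw\cdot Y}x_0$ is closed, and $\dot z$ has mean zero on $[0,1]$. Since $\ddot z=D(w\cdot Y)(z)\,\dot z$, we get
\[
\max|\dot z|\le\max|\ddot z|\le Cr\max|\dot z| .
\]
For small $r$ this forces $w\cdot Y(x_0)=\dot z(0)=0$.

(iii) Choose an $(r/2)$-net in the ball $\{|u|\le3r\}$ with at most $13^q$ points. Given $|u|\le3r$, take a point $v$ of the net with $|u-v|\le r/2$. By (i), with $3r$ in place of $r$, we have $e^{-v\cdot Y}E(u)=E(u')$ with $|u'|\le r/2+O(r^2)\le r$. So $Q_{3r}$ is covered by at most $13^q$ sets $e^{v\cdot Y}Q_r$. For small $r$ the maps $e^{v\cdot Y}$ have Jacobian at most $2$.
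\end{proof}

\section{An obstruction gives an unbounded operator}\label{s:test}

In this section $\lambda$ is an obstruction, given by a sequence $(x_j,\delta_j=2^{-k_j},\xi_j)$ as in \eqref{limit}. Put
\[
P(t)=\sum_\alpha\frac{\lambda(\alpha)}{|\alpha|}\,t^\alpha .
\]

\begin{lemma}\label{test}
There is a constant $C$ such that for every $\kappa\in C_c^\infty(\R^N)$,
\[
\Big|\psi(0)\int e^{\ii P(t)}\kappa(t)\,dt\Big|\le C\liminf_{j\to\infty}\big\|T_{\kappa^{(k_j)}}\big\|_{L^p\to L^p}.
\]
\end{lemma}

\begin{proof}
For large $j$ we have
\[
T_{\kappa^{(k_j)}}f(y)=\psi(y)\int f(\gamma_{\delta_jt}(y))\,\kappa(t)\,dt .
\]
The right side is bounded on $L^p$ by Minkowski's inequality, so the formula is valid for all Borel $f\in L^p$. Let $R\ge1$ be large, and let $j$ be large in terms of $R$. Constants in $O(\cdot)$ may depend on $\kappa$, but not on $R$ or $j$. The notation $o(1)$ refers to $j\to\infty$ with $R$ fixed.

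\emph{The vector fields.}
Since $\lambda\ne0$ and $\delta_j\to0$, we have $\varepsilon:=1/|\xi_j|\to0$. Let $Y_1,\dots,Y_q$ be the list
\[
Y_I=R^{\ell(I)}X_I^{\delta_j}\quad(I\in\WL),\qquad \varepsilon\partial_1,\dots,\varepsilon\partial_n .
\]
All these fields tend to $0$ in $C^1(\Omega)$. A bracket $[Y_I,Y_J]$ either is the member $Y_{[I,J]}$ of the list or, by \eqref{F1s}, is a combination of members with coefficients $o(1)$. Also, if $Y_I=\sum_kY_I^k\partial_k$, then
\[
[\varepsilon\partial_i,Y_I]=\sum_k(\partial_iY_I^k)\,\varepsilon\partial_k .
\]
So \eqref{hyp} holds, and Lemma~\ref{paths} applies with $x_0=x_j$. The set $Q_r$ contains a Euclidean ball of radius $\varepsilon r$, so it has positive measure.

Define $\Lambda\in\R^q$ by $\Lambda_i=\xi_j\cdot Y_i(x_j)$. Since $\lambda$ is supported on letters, $\Lambda_I=R^{\ell(I)}\lambda_j(I)\to R\lambda(I)$. The other $n$ entries have modulus at most $1$. Hence $|\Lambda|=O(R)$.

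\emph{The paths.}
Let $t\in\operatorname{supp}\kappa$ and $y\in\frac12\Omega$. By the definition of $W$, the path $y(s)=\gamma_{s(\delta_jt)}(y)$ satisfies $\dot y=s^{-1}W(s(\delta_jt),y(s))$. By \eqref{F2} this reads $\dot y=\theta(s)\cdot Y(y(s))$, where
\[
\theta_I(s)=R^{-\ell(I)}s^{|I|-1}t^{\alpha(I)}c_I\big(s(\delta_jt),y(s)\big)
\]
and the other $n$ entries of $\theta$ vanish. Thus $|\theta|\le r:=C_\kappa/R$, with $C_\kappa>0$ independent of $R$ and $j$. We take $R$ so large that $3r\le r_0$. Since $\lambda$ is supported on letters and $c_\alpha(0,\cdot)=1$, we have, uniformly in $t$ and $y$,
\begin{equation}\label{increment}
\Lambda\cdot\int_0^1\theta\,ds=\sum_{I\in\WL}\lambda_j(I)\,t^{\alpha(I)}\int_0^1s^{|I|-1}c_I\big(s(\delta_jt),y(s)\big)\,ds=P(t)+o(1).
\end{equation}

\emph{The test function.}
For $y\in Q_{3r}$ put
\[
\phi(y)=\max\{\Lambda\cdot u:\ |u|\le3r,\ E(u)=y\}.
\]
The sets $\{\phi\ge c\}$ are compact, so $\phi$ is Borel. Let $f=e^{\ii\phi}$ on $Q_{3r}$ and $f=0$ elsewhere.

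If $w\cdot Y(x_j)=0$, then $\Lambda\cdot w=0$. Moreover $r^2|\Lambda|=O(1/R)$. So Lemma~\ref{paths}(ii) gives
\[
\phi(E(u))=\Lambda\cdot u+O(1/R)\qquad\text{for all }|u|\le3r .
\]
Now let $y\in Q_r$ and $t\in\operatorname{supp}\kappa$. Note that $y=o(1)$, since $x_j$ and all the fields tend to $0$. By Lemma~\ref{paths}(i), the last display and \eqref{increment}, the point $\gamma_{\delta_jt}(y)$ lies in $Q_{3r}$ and
\[
\phi(\gamma_{\delta_jt}(y))=\phi(y)+P(t)+O(1/R)+o(1).
\]
Therefore, uniformly for $y\in Q_r$,
\[
\big|T_{\kappa^{(k_j)}}f(y)\big|=\Big|\psi(0)\int e^{\ii P}\kappa\,dt\Big|+O(1/R)+o(1).
\]
By Lemma~\ref{paths}(iii), $\|f\|_p=|Q_{3r}|^{1/p}\le C|Q_r|^{1/p}$, where $C$ does not depend on $\kappa$, $R$ or $j$. Let $j\to\infty$, and then $R\to\infty$.
\end{proof}

\begin{proposition}\label{unbounded}
If there is an obstruction, then \textup{(d)} fails.
\end{proposition}

\begin{proof}
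Suppose (d) holds for some $p,\psi,a$. Let $d$ be the common degree of the monomials of $P$. It is nonpure, so after relabeling the parameters we have $d^1,d^2>0$. Choose a letter $\alpha$ with $\lambda(\alpha)\ne0$, and a real $\chi\in C_c^\infty(\R^N)$ supported very near $0$ with $\int\chi=1$. Put $\varphi=\partial^\alpha\chi$. For $\mu=1,2$ the operator $\partial^\alpha$ differentiates in some variable of $t^\mu$, so $\int\varphi\,dt^\mu\equiv0$.

\emph{A uniform bound.}
Let $S_\mu g=g^{(-\mathbf 1_\mu)}$, where $\mathbf 1_\mu$ is the $\mu$th unit vector of $\Z^\nu$. These operators commute and preserve each condition $\int g\,dt^{\mu'}\equiv0$. Also $\int(g-S_\mu g)\,dt^\mu\equiv0$, because $S_\mu$ dilates only the variables $t^\mu$. For $k\in\N^\nu$ put
\[
\varphi_k=\Big(\prod_{\mu\ge3,\ k_\mu>0}(1-S_\mu)\Big)\varphi .
\]
There are only finitely many different $\varphi_k$. They are supported in $\{|t|<a\}$ if the support of $\chi$ is small enough, and $\int\varphi_k\,dt^\mu\equiv0$ whenever $k_\mu\ne0$. Hence
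\[
K_b=\sum_{k\in\N^\nu}b_k\varphi_k^{(k)}\in\cK(a)\qquad\text{for all }b\in\ell^\infty(\N^\nu).
\]
For $f,g\in C_c^\infty(\R^n)$ the functional $b\mapsto\langle T_{K_b}f,g\rangle$ is continuous, by \eqref{decay}. So the closed graph theorem gives $\|T_{K_b}\|_{L^p\to L^p}\le C\|b\|_\infty$.

By telescoping, for $k\in\N^\nu$ the function $\varphi^{(k)}$ is the sum of the $\varphi_l^{(l)}$ over all $l\in\N^\nu$ with $l\le k$ and $(l_1,l_2)=(k_1,k_2)$. Let $H$ be a finite subset of $\Z^2\times\{0\}\subset\Z^\nu$, and let $\kappa=\sum_{m\in H}\varphi^{(m)}$. It follows that, for large $j$, we have $\kappa^{(k_j)}=K_b$ for some $b$ with values in $\{0,1\}$. Since $P(2^{-m}t)=2^{-m\cdot d}P(t)$, Lemma~\ref{test} gives
\begin{equation}\label{sum}
\Big|\sum_{m\in H}G(2^{-m\cdot d})\Big|\le C,\qquad\text{where }G(\tau)=\int e^{\ii\tau P(t)}\varphi(t)\,dt,
\end{equation}
with $C$ independent of $H$.

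\emph{The contradiction.}
If $\beta\ge\alpha$ and $\deg\beta=\deg\alpha$, then $\beta=\alpha$. So $\partial^\alpha P$ is a nonzero real constant. Integration by parts gives $G(0)=0$ and $G'(0)=\ii(-1)^{|\alpha|}\partial^\alpha P$. Hence, for some small $\tau_0>0$, the function $\operatorname{Im}G$ has constant sign and is bounded away from $0$ on the interval $[2^{-d^2}\tau_0,\tau_0]$. For every $m_1\in\Z$ there is $m_2\in\Z$ such that $2^{-m_1d^1-m_2d^2}$ lies in this interval. Letting $H$ consist of many such pairs contradicts \eqref{sum}.
\end{proof}

Propositions~\ref{descent} and~\ref{unbounded} prove (d)$\Rightarrow$(e).

\section{From the pointwise inequality to control}\label{s:end}

\begin{lemma}\label{cramer}
Let $F\subset\WL$, and suppose that \eqref{symbol} holds with the maximum on the right taken over $J\in F$. Then $F$ controls every word.
\end{lemma}

\begin{proof}
All bounds below are uniform in $\delta\in[0,1]^\nu$ and in $x\in U\cap\frac12\Omega$. Let $\mathbf X$ be the matrix with columns $X_I^\delta$, $I\in\WL$, and let $\Delta_m$ be the vector of its $m\times m$ minors. Let $V=X_J^\delta$ with $J\in F$. The derivative of a column $Z$ along $V$ is $(DV)Z+[V,Z]$. So \eqref{F1s} gives $V\mathbf X=(DV)\mathbf X+\mathbf XB_V$, where the matrices $DV$ and $B_V$ are bounded in $C^\infty(\overline\Omega)$. Minors are alternating and multilinear in the rows and in the columns. Hence
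\begin{equation}\label{minors}
V\Delta_m=M_{V,m}\Delta_m
\end{equation}
for matrices $M_{V,m}$ bounded in $C^\infty(\overline\Omega)$. By Gronwall's inequality there is $c>0$ such that, for small $\eta$,
\begin{equation}\label{gronwall}
|\Delta_m(y)-\Delta_m(x)|\le C\eta^c|\Delta_m(x)|\qquad\text{for }y\in B_F(x,\eta\delta).
\end{equation}
In particular $\mathbf X$ has constant rank on this ball; from now on let $m$ be that rank. If $m=0$, then \eqref{control} holds for $I\in\WL$ with zero coefficients. Suppose $m\ge1$.

By the hypothesis and duality, each column of $\mathbf X(x)$ is a combination, with bounded coefficients, of the columns indexed by $F$. So some $m\times m$ minor $\Delta^*$ with columns in $F$ satisfies $|\Delta_m(x)|\le C|\Delta^*(x)|$. By \eqref{gronwall}, for a fixed small $\eta$, the minor $\Delta^*$ does not vanish on the ball, and $\omega=\Delta_m/\Delta^*$ is bounded there. Cramer's rule now gives \eqref{control} for each $I\in\WL$, with coefficients that are $0$ or, up to sign, entries of $\omega$.

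The function $\omega$ is smooth on the open set $\{\Delta^*\ne0\}$. There \eqref{minors} gives
\[
V\omega=M_{V,m}\omega-(M_{V,m}\omega)^*\,\omega ,
\]
where the star selects the entry corresponding to $\Delta^*$. By induction, each iterated derivative of $\omega$ along such fields $V$ is a polynomial in $\omega$ with coefficients bounded in $C^\infty(\overline\Omega)$. It is therefore continuous and uniformly bounded on the ball. So $F$ controls each word in $\WL$. By \eqref{F1s} and the Leibniz rule it controls each other word, after shrinking $U$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(e) was proved above.

(e)$\Rightarrow$(a). Apply Lemma~\ref{cramer} to the set of pure words in $\WL$. This completes the proof of necessity.

(a)$\Rightarrow$(e). Evaluate \eqref{control} at the center of the ball, pair it with $\xi_j$, and pass to the limit \eqref{limit}. This shows that any $\lambda\in\Gamma$ which vanishes on pure words also vanishes on nonpure letters. So there is no obstruction, and Proposition~\ref{descent} gives (e).

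(e)$\Rightarrow$(c). Let $F$ be the set of nested pure words in $\WL$. By the Jacobi identity, each $X_I$ with $I\in\WL$ pure is a constant linear combination of fields $X_J$ with $J\in F$ and $\alpha(J)=\alpha(I)$. So Lemma~\ref{cramer} applies, and $F$ controls every word. By \eqref{F2},
\[
W(\delta t,y)=\sum_{I\in\WL}c_I(\delta t,y)\,t^{\alpha(I)}X_I^\delta(y),
\]
so $F$ controls $W$ as well. The sufficiency theorem gives (c). (If $F$ is empty, then $W=0$ and $\gamma_t(x)=x$, and (c) is trivial.)

(b)$\Leftrightarrow$(e). Put $V=\sum t^\alpha\Xh_\alpha$. The usual formula for the derivative of the exponential gives the identity of Taylor series
\[
W\sim\sum_{k\ge0}\frac{(-\operatorname{ad}V)^k}{(k+1)!}\sum_\alpha|\alpha|\,t^\alpha\Xh_\alpha .
\]
So $X_\alpha-|\alpha|\Xh_\alpha$ is a constant linear combination of the $\Xh_I$ with $\alpha(I)=\alpha$ and $\ell(I)\ge2$. By induction on $|\alpha|$, it is also a constant linear combination of the corresponding $X_I$. If $\alpha$ is pure, all these words $I$ are pure. Hence, for each $\beta$, the families $\{X_I:\alpha(I)=\beta\}$ and $\{\Xh_I:\alpha(I)=\beta\}$ have the same span over $\R$, and the same is true if we keep only pure words.

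It follows that \eqref{F1} holds for the fields $\Xh_I$, and that (e) implies \eqref{symbol} for them. The proof of Lemma~\ref{cramer} uses only these two facts, so (e) implies (b).

Conversely, along a sequence defining an obstruction $\lambda$, the number $\xi_j\cdot\Xh_I^{\delta_j}(x_j)$ tends to $0$ if $I$ is a pure word, and to $\lambda(\alpha)/|\alpha|$ if $I$ is a letter $\alpha$. As in the proof of (a)$\Rightarrow$(e), this is incompatible with (b). So (b) implies (e), by Proposition~\ref{descent}.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{main} for every $C^\infty$ map $\gamma$ that satisfies the conclusion of Lemma~\ref{finite} with smooth coefficients.
\end{remark}

\end{document}
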